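\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Stationary equilibrium in an incomplete-market economy with search frictions and Nash-bargained wages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textsc{Abstract}:
\begin{quote}
In the model of Krusell, Mukoyama and \c{S}ahin (2010), risk-averse workers save against unemployment, firms post vacancies, and wages are set every period by Nash bargaining. The wage depends on the worker's assets. Each job is therefore a dynamic game in which the savings problem need not be concave and the bargaining set need not be convex. We give what is, to our knowledge, the first proof that this model has a stationary equilibrium. We put no upper bound on assets and add no smoothing shocks. With CRRA utility and a vacancy cost that is not prohibitive, an equilibrium exists in three settings: at any given interest rate below the rate of time preference; in the closed economy when a positive mass of households, however small, is outside the labor force; and in the closed economy with full participation when the workers' bargaining power is high enough. In these equilibria wages are deterministic, cash on hand is nondecreasing in assets, and savings are deterministic outside a countable set of cash levels.
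\end{quote}

\section{Introduction}

We consider an economy in which workers can insure themselves against unemployment only by saving in a risk-free asset, as in Bewley (1986), Huggett (1993) and Aiyagari (1994). Jobs are created as in the Diamond--Mortensen--Pissarides model (see Pissarides, 2000). Firms post vacancies and meet unemployed workers at random. A matched firm rents capital and bargains with its worker over the wage in every period. The worker then decides how much to save. Because a worker's assets affect the value of walking away, the outcome of bargaining is a whole schedule of wages, one for each asset level. This is the model of Krusell, Mukoyama and \c{S}ahin (2010), henceforth KMS. It is a standard framework for quantitative work on unemployment insurance and unemployment risk.\footnote{Related quantitative models include Bils, Chang and Kim (2011) and Nakajima (2012). Chaumont and Shi (2022) study saving under directed search, where wages are posted.}

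A stationary equilibrium of this economy specifies an interest rate, a labor market tightness, a wage schedule, savings policies and a distribution of workers. Savings are optimal given the wage schedule, and each wage maximizes the Nash product given the savings policies. The distribution reproduces itself, vacancies earn zero profit, and households hold the capital stock and the equity of the firms.

KMS compute such equilibria numerically. We know of no theorem showing that one exists, even with a fixed interest rate or with bounded assets. Existence theory for incomplete-market economies now covers unbounded assets (A\c{c}\i kg\"oz, 2018), elastic labor supply (S.~Zhu, 2020), aggregate shocks (Cao, 2020), many goods (Light, 2023), and non-separable preferences (Ma, Stachurski and Wu, 2026; Achdou and Tang, 2026). In all of these papers households are price takers whose wage does not depend on their savings. In KMS, saving changes tomorrow's wage, so the worker's objective need not be concave and savings can jump. Today's wage changes savings and hence the firm's future profit, so the bargaining frontier can jump too. There is no evident continuous map on wage schedules to which a fixed point theorem could be applied.

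We prove three existence theorems.

\textbf{The closed economy.} Theorem~\ref{T1} gives an equilibrium in which the interest rate and tightness are both endogenous, for every level of bargaining power. It requires a positive mass of households outside the labor force, which may be arbitrarily small. These households hold no assets unless the interest rate equals the rate of time preference. We solve the model on finite grids and pass to the limit. Bargaining outcomes need not converge at every asset level, but we show that they do converge at the levels that workers choose. To clear the markets on the grids we use Walras' law for invariant distributions, a tool developed by Light (2023) for economies with many goods.

\textbf{A given interest rate.} Theorem~\ref{T2} treats the small open economy, in which tightness is endogenous and the interest rate is not. It needs no non-participants and no restriction on bargaining power.

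\textbf{Full participation.} Theorem~\ref{T3} treats the closed economy with no non-participants, as in KMS. An equilibrium exists when the workers' bargaining power exceeds a threshold below one. We do not settle the case of full participation and lower bargaining power; Section 3.3 explains the obstacle.

Section 2 describes the economy and defines equilibrium. Section 3 states the theorems and relates them to work on other dynamic games. Section 4 concludes, and the Appendix contains the proofs.

\section{The model}

Time is discrete. There is a unit mass of workers, each of whom is employed ($s=1$) or unemployed ($s=0$). There is also a mass $m\ge0$ of non-participants, who never work. KMS take $m=0$. All households maximize $\E\sum_t\beta^tu(c_t)$ with $\beta\in(0,1)$. A household without a job produces $h>0$ at home. Households cannot borrow, and one unit of next period's assets costs $q$, so the interest rate is $1/q-1$.

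Tightness $\theta$ is the number of vacancies per unemployed worker. A vacancy costs $\xi>0$ and is filled at the rate $\lambda(\theta)/\theta$. An unemployed worker finds a job with probability $\lambda=\lambda(\theta)$, and a job ends with probability $\sigma$. Thus a worker with status $s$ is employed next period with probability $P_s$, where $P_0=\lambda$ and $P_1=1-\sigma$. Stationary employment is $e=\lambda/(\lambda+\sigma)$.

A job produces $f(k)$ from $k$ units of capital, which depreciates at the rate $\delta$. For $q<1/(1-\delta)$, its revenue net of the cost of capital is
\[
\pi=\pi(q)=\max_{k\ge0}\{f(k)-(1/q-1+\delta)k\},
\]
and $k=k(q)$ denotes the maximizer. Both $\pi$ and $k$ increase with $q$. The firm discounts the future of a job by $\kappa=q(1-\sigma)$. The worker's bargaining power is $\gamma\in(0,1)$.

\begin{assumption}\label{A1}
(i) $u(c)=\log c$, or $u(c)=(c^{1-\rho}-1)/(1-\rho)$ with $\rho>1$. We write $\rho=1$ in the first case and set $u(c)=-\infty$ for $c\le0$.

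(ii) $f$ is continuous, strictly concave and differentiable on $(0,\infty)$, with $f(0)=0$, $f'(0+)=\infty$ and $f'(\infty)=0$. Moreover, $\pi(\beta)>h$.

(iii) $0<\delta\le\sigma<1$, and $\lambda(\cdot)$ is continuous with $0<\lambda(\theta)\le1-\sigma$ for all $\theta>0$.
\end{assumption}

Part (ii) says that a job is more productive than staying at home. Part (iii) says that jobs end at least as fast as capital wears out, which gives $\kappa<1$, and that keeping a job is at least as likely as finding one. Assumption~\ref{A1} is maintained throughout.

\subsection{Stationary equilibrium}

Let $U(a)$ and $W(a)$ be the values of an unemployed and an employed worker with assets $a\ge0$, and let $J(a)$ be the value of a firm that employs such a worker. Cash on hand is assets plus current income. A worker with status $s$ and cash $x>0$ obtains
\begin{equation}\label{F}
F_s(x)=\max_{a'\ge0}\big\{u(x-qa')+\beta[P_sW(a')+(1-P_s)U(a')]\big\}.
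\end{equation}
A savings policy is a stochastic kernel $g_s(da'|x)$. Using kernels allows a worker to randomize between equally good choices.

Bargaining over the wage is the same as bargaining over $x$. Define
\begin{equation}\label{H}
H(x)=x-\kappa\int J(a')\,g_1(da'|x).
\end{equation}
If the wage is $x-a$, the firm's value is $a+\pi-H(x)$. Free entry makes the firm's outside option zero, so the Nash product is
\begin{equation}\label{N}
N(a,x)=\big(F_1(x)-U(a)\big)_+^{\gamma}\,\big(a+\pi-H(x)\big)_+^{1-\gamma}.
\end{equation}
We denote the wage schedule by $\omega(a)$ and the resulting cash by $\chi(a)=a+\omega(a)$.

Let $\mu$ be a distribution of workers over $\{0,1\}\times\mathbb R_+$. We write $\int$ for an integral under $\mu$ and the policies, and $\int_s$ for the part of it that comes from workers with status $s$. Define
\begin{equation}\label{ZP}
Z=\int a-\frac{ek}{q}-\int_1J(a),\qquad
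\Pi=q\frac{\lambda}{\theta}\int_0J(a')-\xi(1-e).
\end{equation}
Here $Z$ is the workers' assets minus the value of capital and firms, and $\Pi$ is $1-e$ times the expected profit from a vacancy.

\begin{definition}\label{D}
A stationary equilibrium is a price $q\in[\beta,1/(1-\delta))$, a tightness $\theta>0$, Borel functions $U,W,J,\omega$, savings policies $g_0,g_1$, a distribution $\mu$ with finite mean assets, and an asset level $a_N\ge0$ for non-participants, with the following properties.

(i) For every $x>0$, $g_s(\cdot|x)$ is concentrated on the maximizers in \eqref{F}. For every $a$, $U(a)=F_0(a+h)$ and $W(a)=F_1(\chi(a))$. For some $K$, $u(h)/(1-\beta)\le U(a)\le W(a)\le K+K\log(1+a)$.

(ii) For every $a$, $\chi(a)$ maximizes $N(a,\cdot)$ on $(0,\infty)$ and $J(a)=a+\pi-H(\chi(a))$. For some $K$, $0\le J(a)\le a+K$.

(iii) $\mu$ is invariant under the transition induced by $\chi$, $g_0$, $g_1$, $P_0$ and $P_1$.

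(iv) Entry is free: $\Pi=0$.

(v) The asset market clears: $Z+ma_N=0$ and $(q-\beta)a_N=0$.
\end{definition}

The last equality expresses the optimality of the non-participants' plan. They face no risk, so they are willing to hold any constant asset level when $q=\beta$, and only zero when $q>\beta$.

\begin{remark}
The bounds in (i) and (ii) ensure that $U$, $W$ and $J$ are true present values. Enlarge $K$ so that $\pi+\kappa K\le K$. Then (ii) gives $\chi(a)\le(a+K)/\sigma$. Assets therefore grow at most geometrically under any feasible plan, and $\beta^tW(a_t)\to0$. For the firm, put $Y_t=a_t+K-J(a_t)\ge0$. Along a match that survives, $Y_t\ge q\sigma\E_ta_{t+1}+\kappa\E_tY_{t+1}$. Hence $\sum_t\kappa^t\E a_{t+1}<\infty$ and $\kappa^t\E J(a_t)\to0$.
\end{remark}

We call an equilibrium \emph{monotone} if $W>U$ and $J>0$ everywhere, $\chi$ is nondecreasing and right-continuous, savings are nondecreasing in cash, and $g_s(\cdot|x)$ is a point mass for all but countably many $x$. In a monotone equilibrium the wage has at most countably many discontinuities, and all of them are upward jumps.

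\section{Main results}

Let $\Lambda=\sup_{\theta>0}\lambda(\theta)/\theta\in(0,\infty]$ be the highest rate at which a vacancy can be filled. For Cobb--Douglas matching, $\lambda(\theta)=\min\{A\theta^{\alpha},1-\sigma\}$ with $0<\alpha<1$, we have $\Lambda=\infty$. The entry condition in the theorems below then holds for every vacancy cost.

\subsection{Existence in the closed economy}

\begin{theorem}\label{T1}
Suppose that $m>0$. There is a constant $j^*>0$, which does not depend on $\xi$, $\lambda(\cdot)$ or $m$, such that a monotone stationary equilibrium exists whenever $\xi<j^*\Lambda$.
\end{theorem}

The proof first restricts assets and cash to finite grids, where Kakutani's theorem gives a solution in mixed strategies. To show that this solution clears the markets, we use the following form of Walras' law. Let
\[
D=\int c+\delta ek+\xi\theta(1-e)-ef(k)-(1-e)h
\]
be the excess demand for goods of workers and firms.

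\begin{proposition}\label{P1}
Under conditions (i)--(iii) of Definition~\ref{D}, or their grid versions,
\[
D+(q-1)Z+\theta\Pi=0\qquad\text{and}\qquad\int c\ge h.
\]
\end{proposition}

The proposition bounds the supply of assets at low interest rates without any information on the shape of the wage schedule. It also shows that the goods market clears in equilibrium.

The main difficulty is to pass to the limit as the grids become fine. A single-crossing property of the Nash product makes $W$ nondecreasing, so a subsequence of the workers' value functions converges. The firm's value $J$ has no such monotonicity, and a jump in $W$ can leave several limiting bargains at one asset level. However, a worker who saves close to a jump will choose the side where $W$ is high. Along optimal choices, therefore, $W$ converges to its right limit. This selects a single limiting bargain, and with it a single limit for $J$.

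\begin{remark}
The entry condition is necessary up to the value of the constant. In any stationary equilibrium, Proposition~\ref{P1} gives $D\le0$ and hence $\xi\theta(1-e)\le e(f(k)-\delta k-h)$. Since $e/(1-e)=\lambda/\sigma$, we must have $\xi\le\Lambda\max_k(f(k)-\delta k-h)/\sigma$.
\end{remark}

\subsection{Existence at a given interest rate}

In a small open economy $q$ is given and condition (v) is dropped.

\begin{theorem}\label{T2}
Fix $q\in(\beta,1/(1-\delta))$. There is a constant $j_q>0$, which does not depend on $\xi$ or $\lambda(\cdot)$, such that conditions (i)--(iv) of Definition~\ref{D} have a monotone solution at $q$ whenever $\xi<j_q\Lambda$.
\end{theorem}

Theorems~\ref{T1} and~\ref{T2} both require that wealth does not escape to infinity when $q>\beta$. The usual argument relies on the Euler equation, which is not available here. We instead bound the workers' values above and below by the values of deterministic savings problems. These bounds force rich workers to run down their wealth.

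\subsection{Full participation}

With a constant wage, the supply of assets grows without bound as $q\downarrow\beta$ (see Chamberlain and Wilson, 2000, and A\c{c}\i kg\"oz, 2018). With bargaining, the wage may fall with assets over some range. This acts as a tax on saving, and we cannot exclude in general that the workers' assets fall short of demand at $q=\beta$. Non-participants are used in Theorem~\ref{T1} only to hold this shortfall. When the firm's bargaining power is small, there is no shortfall.

\begin{theorem}\label{T3}
Suppose that $m=0$. There is a threshold $\bar\gamma<1$, which does not depend on $\xi$ or $\lambda(\cdot)$, such that a monotone stationary equilibrium with $q>\beta$ exists whenever $\gamma>\bar\gamma$ and $\xi<j^*\Lambda$.
\end{theorem}

Here $j^*$ is the constant in Theorem~\ref{T1}. In this equilibrium the interest rate is strictly below the rate of time preference, as in Aiyagari (1994).

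\subsection{Comparison to other dynamic games}

In mean field models (Acemoglu and Jensen, 2015; Light and Weintraub, 2022), each agent solves a decision problem once the aggregates are fixed. Here a game between the worker and the firm remains, and the asset that links its periods evolves without noise. This brings the model closer to the bequest games of Leininger (1986) and Bernheim and Ray (1987), from which we take the use of monotone policies and their weak limits. Our setting adds a second continuation value, the firm's, which need not be monotone, and an invariant distribution that must be carried through the limit. As in Simon and Zame (1990), the way in which ties are broken is part of the solution.

Bargaining with wealth also arises in monetary theory. T.~Zhu (2005) obtains a steady state with divisible money as a limit of grid economies, using bounded holdings, take-it-or-leave-it offers and concave values. Kamiya and Kubota (2025) construct an explicit equilibrium under Nash bargaining in which buyers spend all their money. Shimer (2006) discusses the foundations of bargaining on non-convex sets. We follow KMS in defining the wage as a global maximizer of the Nash product.

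\section{Final remarks}

We have proved that the KMS economy has a stationary equilibrium with unbounded assets at any given interest rate below the rate of time preference, in the closed economy with some non-participants, and in the closed economy with full participation and high bargaining power. Whether the last restriction can be removed is open. We also do not know when the equilibrium is unique, when the wage schedule is continuous, or when randomization at ties can be avoided. Smoothness of the wage schedule, which numerical methods often presume, is not implied by our results.

\appendix
\section{Appendix}

\subsection{Grid economies}

Fix $\bar q\in(1,1/(1-\delta))$ such that
\begin{equation}\label{qbar}
f(k(\bar q))-\delta k(\bar q)<h.
\end{equation}
This holds for all $\bar q$ close to $1/(1-\delta)$, because $k(\bar q)$ then tends to infinity. Put $C=\pi(\bar q)/(1-\bar q(1-\sigma))$ and $d=(\pi(\beta)-h)/3$. For all $q\in[\beta,\bar q]$,
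\[
h+3d\le\pi,\qquad \pi+\kappa C\le C.
\]
The letter $K$ denotes constants that may change from line to line. They do not depend on the grid or on $q,\theta,\gamma,\xi,\lambda(\cdot)$.

Let $n$ be an integer with $n>\pi(\bar q)$ and $1/n<\min\{d,h/\bar q\}$. Let $A_n=\{0,1/n,\dots,n\}$ and $X_n=\{1/n,2/n,\dots,2n\}$. A \emph{grid solution} at $q\in[\beta,\bar q]$ and $\theta>0$ satisfies conditions (i)--(iii) of Definition~\ref{D} with three changes. Assets are restricted to $A_n$. Bargained cash is restricted to $X_n$. The outcome $\chi(a)$ is replaced by a lottery $b(\cdot|a)$ over the maximizers of $N(a,\cdot)$, with
\[
W(a)=\int F_1(x)\,b(dx|a),\qquad J(a)=\int\big(a+\pi-H(x)\big)\,b(dx|a).
\]

If $U\le W$ and $J\ge0$, then $F_1\ge F_0$ because $P_1\ge P_0$, and $H(x)\le x$. The grid $X_n$ contains a point $x\in[a+h+d,a+h+2d]$. At this point the worker can copy the savings of an unemployed worker and consume the difference. By concavity of $u$,
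\begin{equation}\label{pos}
F_1(x)-F_0(a+h)\ge u(a+h+d)-u(a+h)>0,\qquad a+\pi-H(x)\ge d.
\end{equation}
So the maximal Nash product is positive.

\begin{lemma}\label{L1}
Let $Q\subseteq[\beta,\bar q]$ and $\Theta\subset(0,\infty)$ be compact intervals. There is a grid solution in which $q$ maximizes $q'Z$ over $q'\in Q$ and $\theta$ maximizes $\theta'\Pi$ over $\theta'\in\Theta$.
\end{lemma}

\begin{proof}
Consider all tuples $(q,\theta,U,W,J,g_0,g_1,b,\mu)$ in which $q\in Q$, $\theta\in\Theta$, the last four entries are arbitrary probabilities on the grids (with $g_0$ indexed by $a\in A_n$), and
\[
\frac{u(h)}{1-\beta}\le U\le W\le\frac{u(2n)}{1-\beta},\qquad 0\le J\le\frac{n+\pi(\bar q)}{1-\bar q(1-\sigma)}.
\]
They form a compact convex set. From a tuple, compute $F_s,H,N,Z,\Pi$, using $F_0(a+h)$ in place of $U(a)$ in \eqref{N} and $\mu\{s=1\}$ in place of $e$ in \eqref{ZP}. These depend continuously on the tuple.

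Map the tuple to the set of all new tuples of the following form. The prices $\hat q,\hat\theta$ are maximizers as in the statement. The kernels $\hat g_s$ and $\hat b$ are concentrated on the maximizers in \eqref{F} and \eqref{N}. The values are $\hat U(a)=F_0(a+h)$, $\hat W=\int F_1\,d\hat b$ and $\hat J=\int(a+\pi-H)\,d\hat b$. The distribution $\hat\mu$ is the one-period image of $\mu$ under the old policies and the old $\theta$.

By \eqref{pos}, $\hat W>\hat U$ and $\hat J>0$, and the other bounds are clearly preserved. The correspondence has a closed graph and nonempty values. Its values are convex because $\hat W$ and $\hat J$ are linear in $\hat b$. Kakutani's theorem gives a fixed point.
\end{proof}

\begin{lemma}\label{L2}
Every grid solution has the following properties.

(a) If $a<\tilde a$, $x\in\operatorname{supp}b(\cdot|a)$ and $\tilde x\in\operatorname{supp}b(\cdot|\tilde a)$, then $x\le\tilde x$. The functions $U$ and $W$ are nondecreasing.

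(b) $J(a)\le a+C$ and $\sigma x-C\le H(x)\le x$. The cash of a worker with assets $a$ is at most $(a+C)/\sigma$. Hence $c$ and $1+a'$ are at most $L(1+a)$, where $L=1+(1+C)/(\beta\sigma)$.

(c) $u(h)/(1-\beta)\le U(a)\le W(a)\le K+\log(1+a)/(1-\beta)$.

(d) Cash is at least some $\underline x>0$, and $J(a)\ge j(a)$ for a continuous function $j>0$. Neither $\underline x$ nor $j$ depends on $n,q,\theta,\xi$ or $\lambda(\cdot)$.
\end{lemma}

\begin{proof}
(a) Each $F_s$ is strictly increasing, so $U$ is increasing. Suppose that $x>\tilde x$. Then $F_1(x)>F_1(\tilde x)>U(\tilde a)\ge U(a)$. Since $\tilde x$ is optimal at $\tilde a$, we must have $H(\tilde x)<H(x)$, and we know that $H(x)<a+\pi$. Consider, for $y\in\{a,\tilde a\}$,
\[
\frac{N(y,x)}{N(y,\tilde x)}=\left(\frac{F_1(x)-U(y)}{F_1(\tilde x)-U(y)}\right)^{\gamma}\left(\frac{y+\pi-H(x)}{y+\pi-H(\tilde x)}\right)^{1-\gamma}.
\]
The first factor is nondecreasing in $y$ and the second is strictly increasing. The ratio is at least one at $a$, so it exceeds one at $\tilde a$. This contradicts the optimality of $\tilde x$. Thus $x\le\tilde x$, and $W$ is nondecreasing.

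(b) Let $C'=\max_a(J(a)-a)$. Since $a'\le x/q$, we have $H(x)\ge\sigma x-\kappa C'$. Hence $C'\le\pi+\kappa C'$, which gives $C'\le C$. A bargained $x$ satisfies $H(x)<a+\pi$, so $\sigma x\le a+\pi+\kappa C\le a+C$. The cash $a+h$ of the unemployed obeys the same bound.

(c) The lower bound is part of condition (i). For the upper bound, $W(a)=\E\sum_t\beta^tu(c_t)$, and $u(c_t)\le\log c_t\le\log(L^{t+1}(1+a))$.

(d) By (c), $F_1(x)\le u(x)+K+K\log(1+x)$. A bargained $x$ satisfies $F_1(x)\ge u(h)/(1-\beta)$, and $u(0+)=-\infty$, so $x$ is bounded away from zero. Together with (b), the same bound gives $F_1(x)-U(a)\le S(a)$ for a fixed continuous function $S>0$. Comparing the Nash product at $x$ with its value at the point in \eqref{pos} gives
\[
a+\pi-H(x)\ge d\left(\frac{u(a+h+d)-u(a+h)}{S(a)}\right)^{\gamma/(1-\gamma)}=:j(a).\qedhere
\]
\end{proof}

\subsection{Walras' law and market clearing}

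\begin{proof}[Proof of Proposition~\ref{P1}]
Let $w=x-a$ denote the wage, and let $R=\int_0J(a')$. Invariance gives $\int a'=\int a$, so the budget constraints add up to
\[
\int c=(1-q)\int a+\int_1w+(1-e)h.
\]
Invariance also gives $\int_1J(a)=(1-\sigma)\int_1J(a')+\lambda R$. Integrating the firm's Bellman equation, we obtain
\[
\int_1w=e\pi-(1-q)\int_1J(a)-q\lambda R.
\]
Since $\pi+(1/q-1)k=f(k)-\delta k$, these two equations yield
\begin{equation}\label{walras}
\int c=(1-q)Z+e\big(f(k)-\delta k\big)+(1-e)h-q\lambda R.
\end{equation}
As $\theta\Pi=q\lambda R-\xi\theta(1-e)$, this is the stated identity.

By invariance, $\int u(c)$ equals $1-\beta$ times the workers' average value. It is therefore at least $u(h)$, and Jensen's inequality gives $\int c\ge h$.
\end{proof}

\begin{lemma}\label{L3}
(a) If $Q=[\beta,\bar q]$, the solution in Lemma~\ref{L1} satisfies $Z\le0$, $(q-\beta)Z=0$ and $\int a\le eM_0$, where $M_0=(k(\bar q)/\beta+C)/\sigma$.

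(b) For every $M>0$ there is $j_M>0$, independent of $\xi$ and $\lambda(\cdot)$, with the following property. If $\xi<j_M\Lambda$, one can choose $\Theta$, independently of $n$, so that every solution in Lemma~\ref{L1} with $\int a\le M$ has $\Pi=0$.
\end{lemma}

\begin{proof}
(a) Equation \eqref{walras}, together with $\int c\ge h$ and $R\ge0$, gives $(q-1)Z\le e(f(k)-\delta k-h)$. If $Z>0$, then $q=\bar q>1$, which contradicts \eqref{qbar}. So $Z\le0$, and $Z<0$ forces $q=\beta$.

From $Z\le0$ and $J\le a+C$ we get $\int_0a\le e(k/q+C)$. Invariance and $1-\lambda\ge\sigma$ give $\int_0a=\sigma\int_1a'+(1-\lambda)\int_0a'\ge\sigma\int a$. The bound follows.

(b) Since $1-e\ge\sigma$, the mean savings of the unemployed are at most $M/\sigma$. At least half of them therefore save at most $2M/\sigma$. By Lemma~\ref{L2},
\[
j_M:=\frac\beta2\min_{0\le a\le2M/\sigma}j(a)\ \le\ \frac{qR}{1-e}\ \le\ \bar q\,(M/\sigma+C).
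\]
Choose $\underline\theta$ with $j_M\lambda(\underline\theta)/\underline\theta>\xi$, and $\bar\theta>\underline\theta$ with $\bar q(M/\sigma+C)/\bar\theta<\xi$. Let $\Theta=[\underline\theta,\bar\theta]$. If $\Pi>0$, then $\theta=\bar\theta$, where $\Pi<0$. If $\Pi<0$, then $\theta=\underline\theta$, where $\Pi>0$. Hence $\Pi=0$.
\end{proof}

\subsection{The tail of the wealth distribution}

In a grid solution, write $V(0,a)=U(a)$ and $V(1,a)=W(a)$. Define net wealth by $Y=a$ for an unemployed worker and $Y=a+C-J(a)$ for an employed worker. Then $0\le Y\le a+C$. Let $Y'$ be next period's net wealth. Conditional on the current state,
\begin{equation}\label{net}
\E[c+qY']\le Y+C.
\end{equation}
For an employed worker the left side equals $a+\pi-J(a)+\kappa C\le Y$. For an unemployed worker it is at most $a+h+q\lambda C\le Y+C$.

For $p>0$, let $G_p=(\beta/p)^{1/\rho}$. The inequality $pG_p<1$ holds for all $p\le1$ and for $p$ slightly above one. For such $p$, let
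\[
v_p(a)=\max\Big\{\sum_t\beta^tu(c_t):\sum_tp^tc_t\le a\Big\}.
\]
The optimal plan is $c_t=(1-pG_p)G_p^ta$. Thus $v_p(a)=u(\eta_pa)/(1-\beta)$, where $\eta_p>0$ is continuous in $p$. The Bellman equation $v_p(a)=\max_z\{u(a-pz)+\beta v_p(z)\}$ has the unique maximizer $z=G_pa$.

If $qG_q<1$, $p<1$ and $p\le q$, then, with $C_p=C/(1-p)$,
\begin{equation}\label{sand}
v_q(a)\le U(a)\le V(s,a)\le v_p(Y+C_p).
\end{equation}
For the first inequality, let the worker hold $G_q^ta$, rounded up to $A_n$, at date $t$. This is possible because $G_q\le1$, and the income $h\ge q/n$ pays for the rounding. Iterating $U(a)\ge u(a+h-qa')+\beta U(a')$ along this plan gives the bound. For the last inequality, \eqref{net} and $Y'\ge0$ give $\sum_tp^t\E c_t\le Y+C_p$, and we apply Jensen's inequality.

\begin{lemma}\label{L4}
Let $q^*\in[\beta,\bar q]$. The following bounds hold for all grid solutions with $q$ in a suitable neighborhood of $q^*$. Constants and neighborhoods may depend on $q^*$ and $\varepsilon$.

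(a) If $q^*\le1$, then for every $\varepsilon>0$ we have $J(a)\le\varepsilon a+K$.

(b) If $q^*>\beta$, then for some $\varepsilon>0$ we have $\int a^{1+\varepsilon}\le K$.
\end{lemma}

\begin{proof}
(a) Take $p<q^*$ and the neighborhood so close to $q^*$ that $p\le q$ and $\eta_q\ge(1-\varepsilon)\eta_p$. Then \eqref{sand} gives $(1-\varepsilon)a\le a+C-J(a)+C_p$.

(b) We first show that, for some $G<1$ and at every state,
\begin{equation}\label{drift}
\E Y'\le GY+K.
\end{equation}
If $q^*>1$, this follows from \eqref{net}. Suppose that $\beta<q^*\le1$, and fix $G'\in(G_{q^*},1)$. By compactness and the uniqueness of the maximizer in the Bellman equation for $v_{q^*}$, there is $\tau>0$ with the following property. If $p$ and $q$ are within $\tau$ of $q^*$, $z\ge0$, and
\[
c+qz\le1+\tau,\qquad u(c)+\beta v_p(z+\tau)\ge v_q(1),
\]
then $z\le G'$. Take $p=q^*-\tau$. By \eqref{net}, \eqref{sand} and Jensen's inequality,
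\[
\E c+q\E Y'\le a+2C,\qquad u(\E c)+\beta v_p(\E Y'+C_p)\ge v_q(a).
\]
Because $u$ is CRRA, we may divide all arguments by $a$. We obtain $\E Y'\le G'a$ for $a\ge\max\{2C,C_p\}/\tau$, and hence $\E Y'\le G'a+K$ for all $a$. By part (a), $a\le(Y+K)/(1-\varepsilon)$ with $\varepsilon$ as small as we like. This proves \eqref{drift}.

A worker chooses $a_T$ before learning $s_T$, and is then unemployed with probability at least $\sigma$. So $\sigma\E a_T\le\E Y_T$. Iterating \eqref{drift}, we find $T$ such that $\E[1+a_T]\le(1+a_0)/2+K$ from every initial state. By Lemma~\ref{L2}(b), $1+a_T\le L^T(1+a_0)$. If $L^{T\varepsilon}\le3/2$, then
\[
\E(1+a_T)^{1+\varepsilon}\le\tfrac34(1+a_0)^{1+\varepsilon}+K(1+a_0)^\varepsilon\le\tfrac78(1+a_0)^{1+\varepsilon}+K.
\]
Integrating against the invariant distribution, which has finite support, proves (b).
\end{proof}

\subsection{The limit of the grid economies}

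We use the compactness theorem for $\Gamma$-convergence (Dal Maso, 1993, Theorem 8.5). Every sequence of functions $H_n:(0,\infty)\to[-\infty,\infty]$ has a subsequence with a lower semicontinuous limit $H$ in the following sense. First, $\liminf H_n(x_n)\ge H(x)$ whenever $x_n\to x$. Second, every $x$ has a \emph{recovery sequence} $x_n\to x$ with $H_n(x_n)\to H(x)$.

\begin{proposition}\label{P2}
Consider grid solutions with $n\to\infty$, $(q_n,\theta_n)\to(q,\theta)$, $\theta>0$, $\Pi_n=0$ and bounded mean assets. Then conditions (i)--(iv) of Definition~\ref{D} have a monotone solution at $(q,\theta)$. Along a subsequence, $\int a\,d\mu\le\liminf\int a\,d\mu_n$ and $Z\le\liminf Z_n$. If $q>\beta$, then $Z=\lim Z_n$.
\end{proposition}

\begin{proof}
\textbf{Step 1. Values.} Extend $U_n$ and $W_n$ to $\mathbb R_+$ as nondecreasing step functions. By Lemma~\ref{L2} and Helly's theorem, along a subsequence they converge to nondecreasing right-continuous functions $U\le W$ at all continuity points. Consequently,
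\begin{equation}\label{usc}
a_n\to a\quad\Longrightarrow\quad\limsup U_n(a_n)\le U(a)\ \text{ and }\ \limsup W_n(a_n)\le W(a).
\end{equation}
Moreover, every $a$ is the limit of a \emph{good sequence}: points $a_n\in A_n$ with $U_n(a_n)\to U(a)$ and $W_n(a_n)\to W(a)$. To find one, approach $a$ from the right through common continuity points and diagonalize.

Set $H_n=\infty$ outside $X_n$, and pass to a subsequence with a $\Gamma$-limit $H$. By Lemma~\ref{L2}(b), $\sigma x-C\le H(x)\le x$. Define $F_s$ and $N$ from $U$, $W$ and this $H$ by \eqref{F} and \eqref{N}. Let $\Psi_s(x)$ be the set of maximizers in \eqref{F}. It is nonempty and compact because $U$ and $W$ are upper semicontinuous. The claims in Steps 2 and 3 also hold along any further subsequence.

\textbf{Step 2. Savings.} \emph{If $x_n\to x>0$, then $F_{s,n}(x_n)\to F_s(x)$. If, in addition, $a_n'$ is optimal at $x_n$ and $a_n'\to a'$, then $a'\in\Psi_s(x)$ and $W_n(a'_n)\to W(a')$.}

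A good sequence for a point of $\Psi_s(x)$ shows that $\liminf F_{s,n}(x_n)\ge F_s(x)$. Optimal choices are bounded. If they converge to $a'$, then by \eqref{usc} $\limsup F_{s,n}(x_n)$ is at most the value of $a'$ in \eqref{F}, which is at most $F_s(x)$. So all these inequalities are equalities. Since $P_s>0$, equality requires $W_n(a'_n)\to W(a')$. This proves the claim.

It follows that $F_s$ is continuous, that $U(a)=F_0(a+h)$, and that $U_n(a_n)\to U(a)$ whenever $a_n\in A_n$ and $a_n\to a$. The function $u(x-qa')$ has strictly increasing differences in $(x,a')$. Hence $\max\Psi_s(x)\le\min\Psi_s(\tilde x)$ for $x<\tilde x$, and $\Psi_s(x)$ is a singleton for all but countably many $x$.

\textbf{Step 3. Bargaining.} \emph{Let $a_n\in A_n$, $a_n\to a$ and $W_n(a_n)\to W(a)$. Then $\chi(a):=F_1^{-1}(W(a))$ is well defined and maximizes $N(a,\cdot)$. Under $b_n(\cdot|a_n)$, the pair $(x,H_n(x))$ converges in law to $(\chi(a),H(\chi(a)))$. Finally,}
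\[
J_n(a_n)\to J(a):=a+\pi-H(\chi(a)).
\]

Take $x_n\in\operatorname{supp}b_n(\cdot|a_n)$. By Lemma~\ref{L2}, $(x_n,H_n(x_n))$ stays in a fixed compact subset of $(0,\infty)\times\mathbb R$. Let $(x,t)$ be a limit point, so that $t\ge H(x)$. Comparing $x_n$ with a recovery sequence for any $\tilde x$ gives
\[
N(a,\tilde x)\le\big(F_1(x)-U(a)\big)_+^\gamma(a+\pi-t)_+^{1-\gamma}\le N(a,x).
\]
The left side is positive for $\tilde x\in(a+h,a+\pi)$. So $x$ maximizes $N(a,\cdot)$, and taking $\tilde x=x$ shows that $t=H(x)$.

Let $\tilde a>a$ be a continuity point of $W$, and let $\tilde a_n\in A_n$ tend to $\tilde a$. By Lemma~\ref{L2}(a), $F_{1,n}(x_n)\le W_n(\tilde a_n)$ for large $n$. Letting $n\to\infty$ and then $\tilde a\downarrow a$ gives $F_1(x)\le W(a)$.

Now take any weak limit of the laws of $(x,H_n(x),F_{1,n}(x))$ under $b_n(\cdot|a_n)$. Each point of its support is a limit of support points. It therefore has the form $(x,H(x),F_1(x))$, where $x$ maximizes $N(a,\cdot)$ and $F_1(x)\le W(a)$. But the mean of the third coordinate is $\lim W_n(a_n)=W(a)$. Since $F_1$ is strictly increasing, the limit is a point mass at $x=F_1^{-1}(W(a))$. Taking the mean of the second coordinate gives the convergence of $J_n(a_n)$, and proves the claim.

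Applied to good sequences, the claim defines $\chi$ and $J$ on all of $\mathbb R_+$. The function $\chi$ is nondecreasing and right-continuous, and $J$ is Borel. The maximal Nash product is positive, so $W>U$ and $J>0$. The bounds in Lemma~\ref{L2}(b), (c) and in \eqref{sand} pass to the limit along good sequences.

\textbf{Step 4. The function $H$ comes from optimal savings.} \emph{For every $x>0$ there is a probability $g$ on $\Psi_1(x)$ with $H(x)=x-\kappa\int J\,dg$.}

Let $x_n$ be a recovery sequence for $x$. The laws of $(a',J_n(a'))$ under $g_{1,n}(\cdot|x_n)$ are supported in a fixed compact set. Take a weak limit. By Steps 2 and 3, it is supported on points $(a',J(a'))$ with $a'\in\Psi_1(x)$. Its first marginal is the required $g$.

\textbf{Step 5. The distribution.} Write $e_1=e$ and $e_0=1-e$. Let $(x_{s,n},a'_{s,n})$ be the cash and savings of a randomly drawn worker with status $s$ in economy $n$. Since $\theta>0$, both groups have mass bounded away from zero, so these variables have bounded means. Also $x_{s,n}\ge\underline x$. By Prokhorov's and Skorokhod's theorems we may assume, along a subsequence, that they converge almost surely to $(x_s,a'_s)$.

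Steps 2 and 3 apply to almost every realization. Thus $a_s'\in\Psi_s(x_s)$ and $J_n(a'_{s,n})\to J(a'_s)$, and the bargaining outcome $(x,H_n(x))$ at $a'_{s,n}$ converges in law to $(\chi(a_s'),H(\chi(a_s')))$. Define
\[
\mu(\{1\}\times\cdot)=\sum_se_sP_s\operatorname{Law}(a'_s),\qquad
\mu(\{0\}\times\cdot)=\sum_se_s(1-P_s)\operatorname{Law}(a'_s).
\]
By invariance, each $\mu_n$ satisfies the corresponding equations in economy $n$. Hence $x_0$ has the law of $a+h$ among the unemployed in $\mu$. Likewise, $(x_{1,n},H_n(x_{1,n}))$ converges in law to $(\chi(a),H(\chi(a)))$ among the employed in $\mu$. In particular, $x_1$ has the law of $\chi(a)$.

For a continuous function $\varphi$ with compact support, \eqref{H} gives
\[
\E\big[\varphi(x_{1,n})\big(x_{1,n}-\kappa_nJ_n(a'_{1,n})\big)\big]=\E\big[\varphi(x_{1,n})H_n(x_{1,n})\big].
\]
The integrands are uniformly bounded by Lemma~\ref{L2}(b). In the limit we obtain $\E[x_1-\kappa J(a'_1)\,|\,x_1]=H(x_1)$ almost surely.

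If $x$ is an atom of the law of $x_s$, let $g_s(\cdot|x)$ be the conditional law of $a'_s$ given $x_s=x$. Otherwise, let $g_1(\cdot|x)$ be the measure from Step 4 and let $g_0(\cdot|x)$ be the point mass at $\min\Psi_0(x)$. Outside a countable set, $g_s(\cdot|x)$ is the point mass at the unique maximizer. So $g_s$ is measurable and is a version of the conditional law of $a_s'$ given $x_s$. It follows that $\mu$ is invariant. Equation \eqref{H} now holds for every $x$. This establishes conditions (i)--(iii) and monotonicity.

\textbf{Step 6. Aggregates.} If $q>\beta$, Lemmas~\ref{L4}(b) and~\ref{L2}(b) show that $a'_{s,n}$ and $J_n(a'_{s,n})$ are uniformly integrable. If $q=\beta$, Lemma~\ref{L4}(a) and the bound on mean assets show that $J_n(a'_{s,n})$ is uniformly integrable. In both cases $\int_0J(a')$ and $\int_1J(a)$ are the limits of their grid counterparts, so $\Pi=0$. Mean assets converge when $q>\beta$, and are lower semicontinuous in general by Fatou's lemma. This gives the claims about $Z$.
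\end{proof}

\subsection{Proofs of Theorems \ref{T1} and \ref{T2}}

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $j^*=j_{M_0}$. Apply Lemma~\ref{L1} for each large $n$, with $Q=[\beta,\bar q]$ and with $\Theta$ as in Lemma~\ref{L3}(b). By Lemma~\ref{L3}, the solutions satisfy $\Pi_n=0$, $Z_n\le0$, $(q_n-\beta)Z_n=0$ and $\int a\,d\mu_n\le e_nM_0$. Pass to a subsequence along which $(q_n,\theta_n)$ converges. Proposition~\ref{P2} gives a monotone solution of (i)--(iv) with
\begin{equation}\label{cand}
Z\le0,\qquad(q-\beta)Z=0,\qquad\int a\le eM_0.
\end{equation}
So far we have not used $m$. Setting $a_N=-Z/m$ gives condition (v).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Take $\bar q\ge q$ and $Q=\{q\}$. By Lemma~\ref{L4}(b), mean assets in all grid solutions at $q$ are at most some $M$ that does not depend on $n,\theta,\xi$ or $\lambda(\cdot)$. Let $j_q=j_M$, and apply Lemma~\ref{L1}, Lemma~\ref{L3}(b) and Proposition~\ref{P2}.
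\end{proof}

\subsection{Proof of Theorem \ref{T3}}

By \eqref{cand}, it suffices to show that the solution constructed in the proof of Theorem~\ref{T1} has $q>\beta$ when $\gamma$ is close to one. Suppose instead that there is a sequence of such solutions with $q=\beta$ and $\gamma\to1$. The vacancy cost and the matching function may vary along the sequence. We may assume that the job-finding probabilities converge to some $\lambda^*\in[0,1-\sigma]$.

\textbf{Step 1. Wages converge uniformly to $\pi$.} Let $\bar J=\sup_aJ(a)$. With $p=q=\beta$, \eqref{sand} gives $\bar J\le C+C_\beta$. Together with Lemma~\ref{L2}(c), it also gives $W(a)-U(a)\le Ku'(1+a)$. For $0<y\le1$, a worker can consume $y$ extra units of cash, so
\[
F_1(\chi(a)+y)-F_1(\chi(a))\ge y\,u'(\chi(a)+1)\ge y\,u'(1+a)/K.
\]
Raising the wage by $y$ therefore multiplies the worker's surplus by at least $1+y/K$. It leaves the firm at least $\pi-\omega(a)-y\ge J(a)-\kappa\bar J-y$.

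Choose $a$ with $J(a)\ge(1+\kappa)\bar J/2$, and let $y=\min\{1,(1-\kappa)\bar J/4\}$. The firm then keeps at least $(1-\kappa)J(a)/4$. Since $\chi(a)$ maximizes the Nash product,
\[
(1+y/K)^\gamma\big((1-\kappa)/4\big)^{1-\gamma}\le1.
\]
As $\gamma\to1$, this forces $y\to0$ and hence $\bar J\to0$. The firm's Bellman equation gives $|\omega(a)-\pi|\le\bar J$ for all $a$.

\textbf{Step 2. An Euler inequality holds in the limit.} Let $(s_t,a_t,c_t)_{t\ge0}$ be a worker's path and let $\mathcal F_t$ be its history up to $t$. Fix $\Delta>2\bar J$. Saving $\Delta$ more raises next period's cash by at least $\Delta-2\bar J$, which the worker can then consume. Optimality gives
\begin{equation}\label{euler}
u(c_t)-u(c_t-\beta\Delta)\ge\beta\,\E\big[u(c_{t+1}+\Delta-2\bar J)-u(c_{t+1})\,\big|\,\mathcal F_t\big].
\end{equation}

If $\lambda^*>0$, start the path from $\mu$. If $\lambda^*=0$, start it from $\mu$ conditioned on employment. In both cases $\E a_0\le M_0$ by \eqref{cand}. By Lemma~\ref{L2}(b) and (c), $a_t$ and $c_t$ are bounded, and $c_t$ is bounded away from zero, uniformly on bounded sets of $a_0$. So the laws of the paths have a weak limit along a subsequence.

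In the limit, $s_t$ is a Markov chain with respect to $\mathcal F_t$ with job-finding probability $\lambda^*$. Also $c_t>0$ and $c_t+\beta a_{t+1}=a_t+y_t$, where $y_t=\pi$ if $s_t=1$ and $y_t=h$ if $s_t=0$. Multiply \eqref{euler} by a nonnegative continuous function of the history with compact support in $\{c_t>\beta\Delta\}$, and take expectations. By Fatou's lemma, the limit satisfies \eqref{euler} with $\bar J=0$. Dividing by $\beta\Delta$ and letting $\Delta\downarrow0$ gives
\begin{equation}\label{super}
u'(c_t)\ge\E[u'(c_{t+1})\,|\,\mathcal F_t].
\end{equation}

\textbf{Step 3. The case $\lambda^*>0$.} We use a martingale argument in the spirit of Chamberlain and Wilson (2000). The limit process is stationary. For each $B>0$, $\min\{u'(c_t),B\}$ is a bounded stationary supermartingale, so it is constant in $t$. Hence $c_t=c_0$ for all $t$. Since $\beta^ta_t\to0$ in probability, the budget constraints give
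\[
a_1=\sum_{t\ge1}\beta^{t-1}(c_0-y_t).
\]
Both $a_1$ and $c_0$ are $\mathcal F_0$-measurable. But $\sum_{t\ge1}\beta^{t-1}y_t$ is not, because $\pi>h$ and all transitions of $s_t$ have positive probability. This is a contradiction.

\textbf{Step 4. The case $\lambda^*=0$.} In the limit, unemployment is permanent. Since $u'$ is convex and decreasing, \eqref{super} makes $c_t$ a submartingale. On $\{s_t=0\}$, the constraint $\sum_{i\ge0}\beta^ic_{t+i}\le a_t+h/(1-\beta)$ then gives $c_t\le h+(1-\beta)a_t$, that is, $a_{t+1}\ge a_t$.

In each economy of the sequence, classify the unemployed by the time since their last job. Invariance and \eqref{cand} give, for every $T$,
\[
\sum_{t=1}^T\E\big[a_t\mathbf 1\{s_1=\dots=s_t=0\}\big]\le\frac1e\int a\le M_0.
\]
By Fatou's lemma the same bound holds in the limit, where the left side is at least $T\sigma\E a_1$. Hence $a_1=0$ almost surely. Then $c_0\ge\pi$ and $c_1\le y_1$, so
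\[
u'(c_0)\le u'(\pi)<\sigma u'(h)+(1-\sigma)u'(\pi)\le\E[u'(c_1)\,|\,\mathcal F_0].
\]
This contradicts \eqref{super} and completes the proof. \qed

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Acemoglu, D. and M. K. Jensen (2015): ``Robust comparative statics in large dynamic economies,'' \emph{Journal of Political Economy}, 123.

Achdou, Y. and Q. Tang (2026): ``Continuous-time heterogeneous agent models with recursive utility and preference for early resolution,'' arXiv:2612.03199.

A\c{c}\i kg\"oz, \"O. T. (2018): ``On the existence and uniqueness of stationary equilibrium in Bewley economies with production,'' \emph{Journal of Economic Theory}, 173.

Aiyagari, S. R. (1994): ``Uninsured idiosyncratic risk and aggregate saving,'' \emph{Quarterly Journal of Economics}, 109.

Bernheim, B. D. and D. Ray (1987): ``Economic growth with intergenerational altruism,'' \emph{Review of Economic Studies}, 54.

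Bewley, T. (1986): ``Stationary monetary equilibrium with a continuum of independently fluctuating consumers,'' in \emph{Contributions to Mathematical Economics in Honor of G\'erard Debreu}, North-Holland.

Bils, M., Y. Chang and S.-B. Kim (2011): ``Worker heterogeneity and endogenous separations in a matching model of unemployment fluctuations,'' \emph{American Economic Journal: Macroeconomics}, 3.

Cao, D. (2020): ``Recursive equilibrium in Krusell and Smith (1998),'' \emph{Journal of Economic Theory}, 186.

Chamberlain, G. and C. A. Wilson (2000): ``Optimal intertemporal consumption under uncertainty,'' \emph{Review of Economic Dynamics}, 3.

Chaumont, G. and S. Shi (2022): ``Wealth accumulation, on-the-job search and inequality,'' \emph{Journal of Monetary Economics}, 128.

Dal Maso, G. (1993): \emph{An Introduction to $\Gamma$-Convergence}, Birkh\"auser.

Huggett, M. (1993): ``The risk-free rate in heterogeneous-agent incomplete-insurance economies,'' \emph{Journal of Economic Dynamics and Control}, 17.

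Kamiya, K. and S. Kubota (2025): ``An analytical model of search and bargaining with divisible money,'' \emph{Theoretical Economics}, 20.

Krusell, P., T. Mukoyama and A. \c{S}ahin (2010): ``Labour-market matching with precautionary savings and aggregate fluctuations,'' \emph{Review of Economic Studies}, 77.

Leininger, W. (1986): ``The existence of perfect equilibria in a model of growth with altruism between generations,'' \emph{Review of Economic Studies}, 53.

Light, B. (2023): ``General equilibrium in a heterogeneous-agent incomplete-market economy with many consumption goods and a risk-free bond,'' \emph{Operations Research}, 71.

Light, B. and G. Y. Weintraub (2022): ``Mean field equilibrium: uniqueness, existence, and comparative statics,'' \emph{Operations Research}, 70.

Ma, Q., J. Stachurski and B. Wu (2026): ``Risk sensitivity and stationary equilibrium in incomplete markets,'' arXiv:2610.30956.

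Nakajima, M. (2012): ``Business cycles in the equilibrium model of labor market search and self-insurance,'' \emph{International Economic Review}, 53.

Pissarides, C. A. (2000): \emph{Equilibrium Unemployment Theory}, 2nd ed., MIT Press.

Shimer, R. (2006): ``On-the-job search and strategic bargaining,'' \emph{European Economic Review}, 50.

Simon, L. K. and W. R. Zame (1990): ``Discontinuous games and endogenous sharing rules,'' \emph{Econometrica}, 58.

Zhu, S. (2020): ``Existence of stationary equilibrium in an incomplete-market model with endogenous labor supply,'' \emph{International Economic Review}, 61.

Zhu, T. (2005): ``Existence of a monetary steady state in a matching model: divisible money,'' \emph{Journal of Economic Theory}, 123.

\endgroup
\end{document}
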